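# Higher Weil–Petersson Volumes and the Chain Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Manin and Zagier showed that the generating function of the higher Weil–Petersson volumes in genus zero is the inverse of an explicit power series. We deduce this from the pull-back formula for the Mumford classes and the chain rule. In suitable coordinates, adding a marked point amounts to differentiating an inverse function once more. The same argument applies in every genus.

## 0. Introduction

Denote by $\overline M_{g,n}$ the stack of complex stable curves of genus $g$ with $n$ marked points. Its universal curve is the forgetful morphism $\pi:\overline M_{g,n+1}\to\overline M_{g,n}$, with sections $x_1,\dots,x_n$ and relative dualizing sheaf $\omega_\pi$. Put

$$\ell:=c_1\bigl(\omega_\pi(x_1+\dots+x_n)\bigr),\qquad \omega_n(a):=\pi_*(\ell^{a+1})\in H^{2a}(\overline M_{g,n},\mathbb Q),\quad a\ge0. \tag{0.1}$$

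These are the classes $\kappa_a$ of [AC], in the notation of [KMZ]. The integrals of monomials in them are the *higher WP-volumes*. The main theorem of [KMZ] (Theorem 2.4 there, Theorem 1.2 below) computes all of them for $g=0$ by inverting one power series. We give a short proof of this theorem.

To see the idea, consider the numbers $v_n=\int_{\overline M_{0,n}}\omega_n(1)^{n-3}$ studied by Zograf [Z1]. For them the theorem reads

$$y=\sum_{n\ge3}\frac{v_n}{(n-3)!}\,\frac{x^{n-2}}{(n-2)!}\quad\Longleftrightarrow\quad x=\sum_{k\ge0}\frac{(-1)^k}{k!}\,\frac{y^{k+1}}{(k+1)!}. \tag{0.2}$$

Now if any function $x(y)$ has successive derivatives $B_0,B_1,B_2,\dots$, starting with the first, then its inverse has successive derivatives

$$\frac1{B_0},\qquad -\frac{B_1}{B_0^3},\qquad \frac{3B_1^2-B_0B_2}{B_0^5},\qquad\dots \tag{0.3}$$

Each term arises from the preceding one by the derivation $D:B_k\mapsto B_{k+1}/B_0$. For $B_k=(-1)^k/k!$ we get $1,1,\frac52,\dots$, the numbers $v_n/(n-3)!$. We will show that, with the $B_k$ left free, the terms of (0.3) are the integrals of $\exp\sum_{a\ge0}s_a\omega_n(a)$ over $\overline M_{0,3},\overline M_{0,4},\overline M_{0,5},\dots$, where $\sum B_kz^k=\exp(-\sum_{a\ge0}s_az^a)$. The reason is that $\pi_*$ acts on these exponentials as $D$. For this it matters that the scalar class $\omega_n(0)$ receives its own variable, so that $B_0$ is free as well.

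Several proofs of the theorem are known. The first proof in [KMZ] converts monomials in the $\omega_n(a)$ into cotangent classes by a combinatorial inversion, evaluates the resulting integrals as multinomial coefficients, and sums them by Lagrange inversion. The second expands $\omega_n(a)$ in boundary strata and solves a system of differential equations. Kabanov and Kimura [KK] simplified this boundary calculation. For the classical volumes there are also bijective proofs using hyperbolic geometry ([BuC], [BMZ]).

The shortest earlier route that we know has two stages. One first identifies the generating function with a shift of Witten's generating function for cotangent classes. This is due to Manin and Zograf [MZ], and a quick proof is given by Kazarian and Norbury ([KaN], sec. 2.1). One then solves Witten's theory in genus zero, as in [IZ].

Our only geometric input is the pull-back formula (1.2), which is already needed for the first of these two stages, and whose proof we include. We need no integrals of cotangent classes, no string or topological recursion equations for them, no expansion in boundary strata, and no Lagrange inversion.

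The ingredients have precedents. After integration, and in the variables $s_a$, our Lemma 1.4.1 is a case of the puncture equation of [KK]. The coordinates $B_k$ occur in [KMZ] and, with $s_0$ included, in [BlC]. The series substituted for them in 1.5 are essentially the variables $I_k$ of [IZ]. The closest argument is that of Zograf [Z2]. To treat the classical volumes for $g\ge2$, he matches differentiation in these variables with the puncture and dilaton equations for cotangent classes, taking both (0.2) and the conversion formula of [KMZ] as known. Our contribution is to observe that this mechanism operates directly on the classes $\omega_n(a)$ and that, started at the point $\overline M_{0,3}$, it proves the inversion formula itself.

The whole proof is in §1, sec. 1.3–1.5. The remaining sections are not needed for it. In §2 we recover the recursion and the differential equations of [KMZ], and in §3 their explicit formulas.

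## § 1. The inversion formula

**1.1. Notation.** Let $\mathbf m=(m(1),m(2),\dots)$ run over the sequences of nonnegative integers with finitely many nonzero terms, and let $\mathbf s=(s_1,s_2,\dots)$ be independent variables. Write

$$|\mathbf m|=\sum_a a\,m(a),\qquad \|\mathbf m\|=\sum_a m(a),\qquad \mathbf m!=\prod_a m(a)!,\qquad \mathbf s^{\mathbf m}=\prod_a s_a^{m(a)}.$$

The genus zero volumes are normalized by

$$V(\mathbf m):=\frac1{|\mathbf m|!\,\mathbf m!}\int_{\overline M_{0,n}}\prod_{a\ge1}\omega_n(a)^{m(a)},\qquad n=|\mathbf m|+3.$$

We always assume $2g-2+n>0$. Since the fibres of $\pi$ are curves, $\pi_*1=0$ and $\omega_n(0)=2g-2+n$.

**1.2. Theorem** ([KMZ], Theorem 2.4). *The following two power series over $\mathbb Q[\mathbf s]$ are inverse to each other:*

$$y=\sum_{\mathbf m}V(\mathbf m)\,\mathbf s^{\mathbf m}\,\frac{x^{|\mathbf m|+1}}{|\mathbf m|+1},\qquad\quad x=\sum_{\mathbf m}\frac{(-\mathbf s)^{\mathbf m}}{\mathbf m!}\,\frac{y^{|\mathbf m|+1}}{(|\mathbf m|+1)!}. \tag{1.1}$$

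We begin with the standard pull-back formula of [AC].

**1.3. Lemma.** *For all $a\ge0$,*

$$\omega_{n+1}(a)=\pi^*\omega_n(a)+\ell^a. \tag{1.2}$$

**Proof.** Put $M=\overline M_{g,n}$ and $C=\overline M_{g,n+1}$. Let $\pi':C'\to C$ be the next universal curve, $\ell'$ its class (0.1), $\sigma$ its last section, and $\Delta=\sigma_*1$. By Knudsen's construction of the universal curve ([Kn], §§1–2), forgetting $\sigma$ and stabilizing gives a birational morphism $(\pi',q):C'\to C\times_MC$ with $q\sigma=\mathrm{id}$ and

$$q^*\omega_\pi(x_1+\dots+x_n)=\omega_{\pi'}(x_1+\dots+x_n).$$

Thus $\ell'=q^*\ell+\Delta$. The residue along $\sigma$ gives $\sigma^*\ell'=0$, so $\Delta\ell'=0$. Hence

$$(\ell')^{a+1}-q^*\ell^{a+1}=\Delta\sum_{i=0}^a(\ell')^i\,q^*\ell^{a-i}=\Delta\cdot q^*\ell^a=\sigma_*(\ell^a).$$

Apply $\pi'_*$. We have $\pi'\sigma=\mathrm{id}$, and $\pi'_*q^*=\pi^*\pi_*$ because $\pi$ is flat and $(\pi',q)$ is birational. Q.E.D.

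**1.4. Adding a marked point.** Introduce one more variable $s_0$ and put

$$U(z)=\sum_{k\ge0}B_kz^k:=\exp\Bigl(-\sum_{a\ge0}s_az^a\Bigr).$$

Then $B_0=e^{-s_0}$, and for $k\ge1$ the ratio $B_k/B_0$ is $-s_k$ plus a polynomial in $s_1,\dots,s_{k-1}$. So the $B_k$ are independent coordinates on the ring

$$R:=\mathbb Q[e^{\pm s_0},s_1,s_2,\dots]=\mathbb Q[B_0^{\pm1},B_1,B_2,\dots].$$

Set

$$E_n:=\exp\Bigl(\sum_{a\ge0}s_a\,\omega_n(a)\Bigr)\in H^*(\overline M_{g,n},R),\qquad Z_{g,n}:=\int_{\overline M_{g,n}}E_n\in R.$$

In this notation (1.2) says that

$$E_{n+1}=\pi^*E_n\,/\,U(\ell). \tag{1.3}$$

Let $D$ be the derivation of $R$ with $DB_k=B_{k+1}/B_0$. It acts on series and cohomology classes through their coefficients, and $Ds_0$ means $-DB_0/B_0$.

**1.4.1. Lemma.** *We have $\pi_*E_{n+1}=DE_n$. In particular, $Z_{g,n+1}=DZ_{g,n}$.*

**Proof.** The definition of $D$ reads $z\,DU(z)=U(z)/B_0-1$. Dividing by $-U(z)$, we get

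$$\sum_{a\ge0}(Ds_a)\,z^{a+1}=\frac1{U(z)}-\frac1{B_0}.$$

Put $z=\ell$ and apply $\pi_*$, which kills the constant $1/B_0$. The projection formula and (1.3) then give

$$DE_n=E_n\sum_{a\ge0}(Ds_a)\,\omega_n(a)=E_n\cdot\pi_*\Bigl(\frac1{U(\ell)}\Bigr)=\pi_*E_{n+1}.$$

Q.E.D.

**1.5. Proof of Theorem 1.2.** Put

$$X(y):=\sum_{k\ge0}B_k\frac{y^{k+1}}{(k+1)!},$$

and let $Y(x)\in xR[[x]]$ be the inverse series, which exists because $B_0$ is a unit. For $P\in R$, let $\widetilde P\in R[[x]]$ be the result of substituting $X^{(k+1)}(Y(x))$ for each $B_k$. The constant term of $\widetilde P$ is $P$. Since $Y'=1/X'(Y)$, the chain rule gives

$$\frac{d}{dx}\widetilde{B_k}=\frac{X^{(k+2)}(Y)}{X'(Y)}=\widetilde{DB_k}.$$

By the Leibniz rule, $d\widetilde P/dx=\widetilde{DP}$ for all $P\in R$. Therefore the $j$-th derivative of $\widetilde P$ at $x=0$ is $D^jP$. Taking $P=Z_{g,n}$ and using Lemma 1.4.1, we find

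$$\sum_{j\ge0}Z_{g,n+j}\,\frac{x^j}{j!}=\widetilde{Z_{g,n}}. \tag{1.4}$$

The space $\overline M_{0,3}$ is a point and $\omega_3(0)=1$, so $Z_{0,3}=e^{s_0}=1/B_0$. Hence

$$\sum_{j\ge0}Z_{0,j+3}\,\frac{x^j}{j!}=\frac1{X'(Y(x))}=Y'(x).$$

Finally put $s_0=0$. Then $Z_{0,j+3}/j!=\sum_{|\mathbf m|=j}V(\mathbf m)\,\mathbf s^{\mathbf m}$ and $B_k=\sum_{|\mathbf m|=k}(-\mathbf s)^{\mathbf m}/\mathbf m!$, so $Y$ and $X$ are the two series (1.1). Q.E.D.

**1.6. Example.** Applying $D$ to the last term of (0.3) gives

$$Z_{0,6}=\frac{-15B_1^3+10B_0B_1B_2-B_0^2B_3}{B_0^7}.$$

At $s_0=0$ we obtain

$$Z_{0,4}=s_1,\qquad Z_{0,5}=\tfrac52s_1^2+s_2,\qquad Z_{0,6}=\tfrac{61}6s_1^3+9s_1s_2+s_3,$$

and in particular the known values $v_4=1$, $v_5=5$, $v_6=61$.

**1.7. Remark on higher genus.** Formula (1.4) was proved for every $g$. For $g=1$, the value $\int_{\overline M_{1,1}}\omega_1(1)=\frac1{24}$ gives $Z_{1,1}=-B_1/(24B_0^2)$, and hence, at $s_0=0$,

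$$\sum_{n\ge1}Z_{1,n}\frac{x^n}{n!}=\frac1{24}\log Y'(x),$$

as in [KK]. For $g\ge2$, take $n=0$. The whole generating function is then obtained by substituting the derivatives of $X$ at $Y(x)$ into the single Laurent polynomial $Z_{g,0}$. This is a form of the genus expansion of [Z2] and [MZ].

## § 2. The recursion and the differential equations

**2.1. Notation.** In this section $s_0=0$, a prime denotes the derivative of a series in its variable, and $\partial_a=\partial/\partial s_a$ for $a\ge1$. We run the calculation of [KMZ], 1.6 and 2.4.2, backwards. Put

$$F:=Y'=\sum_{\mathbf m}V(\mathbf m)\,\mathbf s^{\mathbf m}x^{|\mathbf m|},\qquad H_a:=\sum_{k\ge0}B_k\,\frac{Y^{k+a+1}}{(k+a+1)!}\quad(a\ge0).$$

From $\partial_aU=-z^aU$ we get $(\partial_aX)(Y)=-H_a$. Differentiating $H_a$ in $x$, and the identity $X(Y)=x$ in $s_a$, we find

$$H_0=x,\qquad H_a(0)=0,\qquad H_a'=H_{a-1}F,\qquad \partial_aY=H_aF\qquad(a\ge1). \tag{2.1}$$

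Let $\delta_a$ be the sequence with $\mathbf s^{\delta_a}=s_a$, and put $K(n_1,\dots,n_a):=\prod_{i=1}^a(n_1+\dots+n_i)^{-1}$.

**2.2. Corollary** ([KMZ], Theorem 1.2.1). *For all $\mathbf m$ and $a\ge1$,*

$$(m(a)+1)\,V(\mathbf m+\delta_a)=(|\mathbf m|+a+1)\sum_{\mathbf m=\mathbf m_1+\dots+\mathbf m_{a+1}}K(n_1,\dots,n_a)\prod_{i=1}^{a+1}V(\mathbf m_i),$$

*where $n_1=|\mathbf m_1|+2$ and $n_i=|\mathbf m_i|+1$ for $2\le i\le a$. Together with $V(0)=1$, this determines all $V(\mathbf m)$.*

**Proof.** Integrating $H_a'=H_{a-1}F$ repeatedly gives

$$H_a=\sum_{\mathbf m_1,\dots,\mathbf m_a}K(n_1,\dots,n_a)\,x^{n_1+\dots+n_a}\prod_{i=1}^aV(\mathbf m_i)\,\mathbf s^{\mathbf m_i}.$$

Compare the coefficients of $\mathbf s^{\mathbf m}x^{|\mathbf m|+a+1}$ in $\partial_aY=H_aF$. The last assertion holds because $|\mathbf m_i|<|\mathbf m+\delta_a|$. Q.E.D.

**2.3. Corollary** ([KMZ], Theorem 1.6.1). *Put $\partial_0=x\,\partial/\partial x$. Then $F$ is the only series $G\in1+x\,\mathbb Q[\mathbf s][[x]]$ with $G'\ne0$ and $G|_{\mathbf s=0}=1$ which satisfies*

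$$\partial_aG=\Bigl(\sum_{k=0}^a(-1)^k\,\frac{G^{2k+1}}{(G')^{k+1}}\,\partial_{a-k}G\Bigr)',\qquad a\ge1. \tag{2.2}$$

**Proof.** Given $G$, define $G_a\in\mathbb Q(\mathbf s)((x))$ by

$$G_0=x,\qquad G_aG'+G_{a-1}G^2=\partial_aG\quad(a\ge1). \tag{2.3}$$

The sum in (2.2) equals $G_aG$. So (2.2) says that $\partial_aG=(G_aG)'$, or equivalently that $G_a'=G_{a-1}G$. For $G=F$, the relations (2.1) show that $G_a=H_a$ and that these equations hold.

Conversely, let $G$ be a solution. By $G_a'=G_{a-1}G$ and induction, no $G_a$ has a pole. At $x=0$, (2.3) gives $G_0(0)=0$ and $G_a(0)G'(0)=-G_{a-1}(0)$. This forces $G_a(0)=0$ for all $a$, whether or not $G'(0)$ vanishes. Thus $G_a=\int_0^xG_{a-1}G$, and the coefficient of $x^j$ in $(G_aG)'$ involves only the coefficients of $G$ of order at most $j-a$. The equations $\partial_aG=(G_aG)'$ and the value at $\mathbf s=0$ now determine $G$ order by order. Q.E.D.

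## § 3. Explicit formulas

**3.1. Notation.** The genus is again arbitrary. Let $\Psi_{n,i}$ be the cotangent class at the $i$-th point on $\overline M_{g,n}$, and let $\pi_k:\overline M_{g,n+k}\to\overline M_{g,n}$ forget the last $k$ points. Put

$$\omega_n(a_1,\dots,a_k):=\pi_{k*}\prod_{j=1}^k\Psi_{n+k,n+j}^{a_j+1}.$$

We use two standard identities on $\overline M_{g,n+1}$:

$$\Psi_{n+1,n+1}=\ell,\qquad \ell\cdot\Psi_{n+1,i}=\ell\cdot\pi^*\Psi_{n,i}\quad(i\le n). \tag{3.1}$$

The first holds because $\Psi_{n+1,n+1}=\sigma^*q^*\ell$ in the notation of 1.3. The second holds because $\Psi_{n+1,i}-\pi^*\Psi_{n,i}$ is the class of the section $x_i$ (see [W]), on which $\ell$ vanishes.

**3.2. Theorem** ([KMZ], Theorem 2.2). *For $a_1,\dots,a_p\ge0$ and $a_S:=\sum_{j\in S}a_j$,*

$$\omega_n(a_1)\cdots\omega_n(a_p)=\sum_{k=1}^p\frac{(-1)^{p-k}}{k!}\sum_{\substack{\{1,\dots,p\}=S_1\amalg\dots\amalg S_k\\ S_i\ne\emptyset}}\omega_n(a_{S_1},\dots,a_{S_k}).$$

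**Proof.** This is the argument of [KaN], sec. 2.1, applied to classes instead of numbers. Write $U(z)=1-\sum_{b\ge0}t_bz^b$, so that $\sum_a(\partial s_a/\partial t_b)\,z^{a+1}=z^{b+1}/U(z)$. As in 1.4.1, this gives $\partial E_n/\partial t_b=\pi_*(\ell^{b+1}E_{n+1})$. By (3.1), the projection formula and induction,

$$\frac{\partial^kE_n}{\partial t_{b_1}\cdots\partial t_{b_k}}=\pi_{k*}\Bigl(E_{n+k}\prod_{j=1}^k\Psi_{n+k,n+j}^{b_j+1}\Bigr).$$

At $t=0$ we have $E_{n+k}=1$, so the Taylor series of $E_n$ is

$$E_n=1+\sum_{k\ge1}\frac1{k!}\sum_{b_1,\dots,b_k\ge0}\omega_n(b_1,\dots,b_k)\,t_{b_1}\cdots t_{b_k}. \tag{3.2}$$

Specialize to $\sum_as_az^a=\sum_{j=1}^p\varepsilon_jz^{a_j}$, where the $\varepsilon_j$ commute and $\varepsilon_j^2=0$. Then

$$E_n=\prod_{j=1}^p\bigl(1+\varepsilon_j\,\omega_n(a_j)\bigr),\qquad \sum_bt_bz^b=\sum_{S\ne\emptyset}(-1)^{|S|-1}z^{a_S}\prod_{j\in S}\varepsilon_j.$$

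Take the coefficient of $\varepsilon_1\cdots\varepsilon_p$ in (3.2). Q.E.D.

**3.3. Closed formulas for the volumes.** Integrating Theorem 3.2 over $\overline M_{g,n}$ expresses every higher WP-volume through integrals of cotangent classes, which is formula (2.17) of [KMZ]. In genus zero one can instead apply Lagrange inversion to Theorem 1.2. It shows that $V(\mathbf m)$ is the coefficient of $\mathbf s^{\mathbf m}y^{|\mathbf m|}$ in $(X(y)/y)^{-|\mathbf m|-1}$ at $s_0=0$. For $\mathbf m\ne0$ the binomial series then gives their formula (2.18):

$$V(\mathbf m)=\sum_{k=1}^{\|\mathbf m\|}(-1)^{\|\mathbf m\|-k}\binom{|\mathbf m|+k}{k}\sum_{\substack{\mathbf m=\mathbf m_1+\dots+\mathbf m_k\\ \mathbf m_i\ne0}}\ \prod_{i=1}^k\frac1{(|\mathbf m_i|+1)!\,\mathbf m_i!}.$$
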